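# Diffractive orbits in polyhedral quantum billiards

Claude

*Autonomous unpublished manuscript*

**abstract**

We prove a trace formula for the diffractive periodic orbits of a polyhedral billiard of any dimension. An orbit may be diffracted any number of times by edges and vertices. It may also run along the boundary, in which case its weight is a power of $\hbar$ that depends on the dihedral angle. The formula is illustrated on a tetrahedron.

---

Periodic orbit (PO) theory expresses the fluctuations of a quantum spectrum through closed classical trajectories [1]. When the boundary is singular, the diffracted rays of Keller [2] must be included as well. Pavloff and Schmit [3] obtained the contribution of such orbits in a polygon, and they expected similar corrections in the icosahedral billiard. In the plane, their formula has since been extended to orbits on or near an optical boundary [4,5] and put on a rigorous footing [6,7]. In higher dimension the strongest result we know is that of Ford and Wunsch [8], for isolated conical points with smooth cross-section. It does not apply to a polyhedron, whose edges are not isolated and whose vertices have singular cross-sections. For edges and corners there are theorems on the propagation of singularities [9,10], but we know of no trace formula.

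Here we prove one (Eqs. (5)–(7)), for polyhedra of any dimension, convex or not. Each bounce on a face of codimension $c$ costs a factor $k^{-(c-1)/2}$. Orbits with a segment in the boundary, whose coefficient vanishes in [3], are also covered. For instance, the orbit along an edge of dihedral angle $\gamma$ in three dimensions contributes at order $k^{-2-2\pi/\gamma}$.

We consider the Dirichlet Laplacian, with eigenvalues $k_n^2$, in a polyhedron $P\subset\mathbb R^d$, $d\ge2$. By this we mean the interior of a finite union of convex polytopes. Near $a\in\bar P$ it coincides with $a+C_a$, where $C_a$ is a cone that we assume connected. Let $E_a$ be the space of translations preserving $C_a$, let $c$ be its codimension, and put $\Sigma_a=a+E_a$. Then $C_a=E_a\times K$, where $K$ is the cone over a spherical polyhedron $Y\subset S^{c-1}$, called the link. A face is a maximal connected set on which $C_a$ is constant. The same definitions apply to spherical polyhedra, with $\Sigma_a$ the great sphere tangent to $E_a$.

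A *ray* is a broken geodesic $x(t)$ in $\bar P$, of constant speed, whose velocity component along $E_{x(t)}$ is continuous at every time. This includes specular reflection, Keller's cone at an edge, and scattering in all directions at a vertex. A *bounce* is a time at which the velocity is not in $E_{x(t)}$. Between two bounces the ray is a segment contained in one face, possibly $P$ itself. A PO is an oriented closed ray, possibly repeated, taken up to a shift of time.

At a bounce, let $\beta\in(0,\pi/2]$ be the angle between the ray and the face ($\beta=\pi/2$ at a vertex). Let $\theta',\theta\in\bar Y$ be the directions in which the incoming and outgoing segments are seen from the face. The bounce is *on an optical boundary* if a ray of $Y$ of length $\pi$ joins $\theta'$ to $\theta$. Otherwise its diffraction coefficient is the kernel

$$S(\theta,\theta')=-i\,e^{-i\pi\nu}(\theta,\theta'),\qquad \nu=\sqrt{-\Delta_Y+(c/2-1)^2},\tag{1}$$

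with Dirichlet conditions on $Y$. This operator is familiar from the theory of cones [11]. For $c=1$ the link is a point and $S=-1$. For $c=2$ it is an arc of angle $\gamma$, and summing the sine series gives

$$S=\frac1\gamma\,\frac{\sin\frac{\pi^2}{\gamma}\,\sin\frac{\pi\theta}{\gamma}\,\sin\frac{\pi\theta'}{\gamma}}{\left(\cos\frac{\pi^2}{\gamma}-\cos\frac{\pi(\theta+\theta')}{\gamma}\right)\left(\cos\frac{\pi^2}{\gamma}-\cos\frac{\pi(\theta-\theta')}{\gamma}\right)} .\tag{2}$$

This is $-1/4\pi$ times the coefficient used in [3].

Suppose a segment lies in a face of codimension $e\ge1$. The normal cone of that face carries a unique positive homogeneous harmonic function $\Psi$ that vanishes on its boundary and has unit norm in $L^2$ of its link. Its degree $\alpha$ is $1$ for $e=1$ and $\pi/\gamma$ for $e=2$. For an interior segment we put $\Psi=1$ and $\alpha=0$. Let $z,z'$ be the components of $\theta,\theta'$ normal to the faces of the two segments. We show below that

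$$S(\theta,\theta')\simeq\hat S\;\Psi(z)\,\Psi'(z')\qquad(z,z'\to0).\tag{3}$$

This defines $\hat S$, which equals $S$ when both segments are interior.

We test the level density against $\psi(u)=\int\varphi(T)e^{-iTu}dT$, with $\varphi\in C_c^\infty(0,\infty)$:

$$\rho_\varphi(k)=\sum_n\psi(k_n-k).\tag{4}$$

Consider a PO of length $L$ and primitive length $L^\sharp$, with bounces $b_1,\dots,b_m$ on faces of codimensions $c_j$. The segment $b_jb_{j+1}$ has length $L_j$, and its face has data $e_j,\alpha_j,\Psi_j$. Let $Q$ be the Hessian of $\sum_j|b_{j+1}-b_j|$ when each $b_j$ moves in its face, in orthonormal coordinates (an empty determinant is 1). By convexity $Q\ge0$. We call the PO *regular* if $Q>0$ and no bounce is on an optical boundary. Our result is the following.

*If every PO of length $L$ is regular, there are finitely many of them. There is $\varepsilon>0$ such that, for $\varphi$ supported near $L$ and $k\to\infty$,*

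$$\rho_\varphi(k)=e^{ikL}\sum_{\rm PO}\Big[\varphi(L)\,\mathcal B(k)+O(k^{-\mu-\varepsilon})\Big],\qquad \mu=\sum_j\Big(\frac{c_j-1}2+\alpha_j\Big),\tag{5}$$

*where*

$$\mathcal B(k)=\frac{L^\sharp}{\sqrt{\det Q}}\;\prod_{j=1}^m\Big(\frac{2\pi i}{k}\Big)^{\frac{c_j-1}2}\frac{\hat S_j\,\Lambda_j}{(\sin\beta_j)^{c_j-2}\,L_j^{(d-1)/2}} .\tag{6}$$

*Here $\Lambda_j=1$ for an interior segment, and otherwise*

$$\Lambda_j=\frac{\Gamma(\alpha_j+e_j/2)}{2\pi^{e_j/2}}\left(\frac{2i}{kL_j\sin\beta_j\sin\beta_{j+1}}\right)^{\alpha_j}.\tag{7}$$

*If all its segments are interior, the term of a PO has a complete expansion in powers of $1/k$ relative to $k^{-\mu}$.*

In the usual notation, each PO adds $\pi^{-1}\mathrm{Re}\,(\mathcal B e^{ikL})$ to the oscillating level density $\tilde\rho(k)$.

The proof has eight steps. Steps (a)–(d) show that only rays contribute. They are carried out for both flat ($\kappa=0$) and spherical ($\kappa=1$) polyhedra, because they are needed on the links. The use of the radial vector field as a commutant comes from [9,10], but no result of these papers is used.

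**(a)** Put $q_p(x)=|x-p|^2/2$, using the chord distance on the sphere. Call a ball of radius $R<1$ about $a$ *conical* if the polyhedron coincides in it with its tangent cone (via the exponential map when $\kappa=1$). In such a ball $P$ is made of pieces of geodesics through any $p\in\Sigma_a$, so $\Sigma_b\supset\Sigma_a$ at each point $b$. A ray of speed $v$ therefore satisfies there

$$\frac{d^2}{dt^2}\,q_p(x(t))=v^2\big(1-\kappa\, q_p(x(t))\big),\qquad p\in\Sigma_a.\tag{8}$$

Conversely, suppose a Lipschitz curve satisfies (8) near each time $t_0$, with $a=x(t_0)$. Taking $p=a$ gives ${\rm dist}(x(t),a)=v|t-t_0|$. So the curve is $v$-Lipschitz and is a geodesic on each side of $t_0$. The other $p$ give continuity of the tangential velocity, so it is a ray. In particular, uniform limits of rays are rays.

In a flat cone $E\times K$, the component $z(t)\in \bar K$ of a ray has constant speed $w$, and $|z|^2$ is quadratic in $t$. Let $r',r$ be its distances from the apex at the two ends of a time interval $\tau$. Either $z$ reaches the apex, and then it moves radially, or $z/|z|$ describes a ray of $Y$ whose length $\phi<\pi$ obeys $w^2\tau^2=r^2+r'^2-2rr'\cos\phi$. This has two consequences:

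- A ray with $w\tau=r+r'$ is determined by its end points.
- Near a bounce that is off the optical boundary, all nearby rays bounce on the same face.

A closed ray close to a regular PO thus bounces on the same faces. Along each segment, its squared distance to the face of that segment is one quadratic polynomial with a double zero at both bounces, so it vanishes. The ray is then a critical point of the length function, and $Q>0$ forces it to be the PO itself. By compactness, the POs of length $L$ are finite in number and $L$ is isolated among the lengths.

**(b)** Call a function *admissible* if near each $a\in\bar P$ it is a smooth function of finitely many $q_p$, $p\in\Sigma_a$. Bump functions of $q_a$ are admissible, so there are arbitrarily fine admissible partitions of unity. With $V_p=\nabla q_p\cdot\nabla$ one has, in dimension $d$,

$$\begin{aligned}&V_pq_{p'}=q_p+q_{p'}-\kappa q_pq_{p'}-\tfrac12|p-p'|^2,\qquad \Delta q_p=d(1-\kappa q_p),\\ &[V_p,V_{p'}]=(1-\kappa q_{p'})V_p-(1-\kappa q_p)V_{p'},\\ &[\Delta,V_p]=2(1-\kappa q_p)\Delta+(d-2)\kappa V_p .\end{aligned}\tag{9}$$

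Let $H=-h^2\Delta/2$ and $U(t)=e^{-itH/h}$. Let $\mathcal D$ be the algebra generated by $h$, $H$, the admissible functions and the operators $hfV_p$. Here $f$ is admissible and supported in a conical ball about some $a$, and $p\in\Sigma_a$. By (9), $[\mathcal D,\mathcal D]\subset h\mathcal D$.

Every element of $\mathcal D$ maps $D(H^\infty)$ continuously to itself, uniformly for $h\le1$. To see this, note that the flow of $V=fV_p$ preserves $P$. Nirenberg's difference quotients along this flow show that $u\in D(H)$ implies $Vu\in H^1_0$, with $\|\nabla Vu\|\le C(\|\Delta u\|+\|u\|_{H^1})$. Now write elements of $\mathcal D$ as sums of monomials $f\,(hV_1)\cdots(hV_n)H^l$. By (9), left multiplication by $H$ raises $n$ by at most one. If monomials with $n$ fields map $D(H^\infty)$ into $H_0^1$, then those with $n+1$ fields map it into $L^2$. The former therefore map it into $D(H)$, and the latter into $H^1_0$. The claim follows by induction.

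For $g\in C_c^\infty$ and $A\in\mathcal D$, Taylor's formula for $e^{i\sigma H}Ae^{-i\sigma H}$ gives, on $D(H^\infty)$,

$$g(H)A=\sum_{n<N}\frac1{n!}\,({\rm ad}_H^nA)\,g^{(n)}(H)+O(h^N),\qquad {\rm ad}_H^nA\in h^n\mathcal D.\tag{10}$$

We call *history* a time-ordered product

$$W=A_n(t_n)\cdots A_0(t_0)\,g(H),\qquad A(t)=U(-t)AU(t),\tag{11}$$

with $A_j\in\mathcal D$ and $g\in C_c^\infty(0,\infty)$. An operator is *negligible* if its norm is $O(h^\infty)$. By interpolation, a negligible history is also negligible as a map into each $D(H^n)$. By (10), a function of $H$ can be carried to the right in a history without enlarging any support. A cutoff equal to 1 near ${\rm supp}\,g$ can be inserted anywhere, at a negligible cost.

Let $\bar v$ be the largest speed with $v^2/2\in{\rm supp}\,g$. Write $U(t)g(H)$ as a superposition of the operators $\cos(s\sqrt{-\Delta})$. By non-stationary phase, the values $|s|\ge\bar v|t|+\delta$ are negligible for any $\delta>0$. The finite speed of waves then gives two facts:

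- *Speed bound.* $W$ is negligible if two of its supports are more than $\bar v|t_i-t_j|$ apart.
- *Locality.* Over short times, $U(t)g(H)$ is the same up to a negligible error in two polyhedra that agree locally.

**(c)** We now show that *$W$ is negligible unless some ray with $v^2/2\in{\rm supp}\,g$ passes through ${\rm supp}\,A_j$ at time $t_j$ for every $j$.* All constants will depend only on the number of factors, the supports and finitely many derivative bounds.

Take first three times $t_-<t_*<t_+$ of the history. Suppose that the ball of radius $R$ about $a$ is conical, that the three supports lie within $R/4$ of $a$, and that $\bar v(t_+-t_-)<R/4$. Fix $p\in\Sigma_a$. The values of the solutions of (8) at these times are characterized by one relation $\Phi(q_-,q_*,q_+,v^2/2)=0$, with $\Phi$ smooth and affine in the $q$'s. We claim that $W$ is negligible if $\Phi\ne0$ whenever the $q$'s range over the values of $q_p$ on the three supports and $v^2/2$ ranges over ${\rm supp}\,g$.

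Let $q$ be admissible and equal to $q_p$ within $R/2$ of $a$. Put $\dot B=(i/h)[H,B]$, and let $W[B,t]$ be $W$ with $B(t)$ inserted in chronological order. Between the $t_j$, its $t$-derivative is $W[\dot B,t]$. Across a $t_j$, it jumps by $h$ times a history with the same supports.

By (9), $\ddot q=2H(1-\kappa q)$ modulo $h\mathcal D$ and modulo operators supported at distance at least $R/2$ from $a$. Inserting the latter gives a negligible term, by the speed bound. So $W[q,t]$ and $W[\dot q,t]$ obey the first-order form of (8), with $v^2=2H$ acting on the right. The sources and jumps are $h$ times histories. Variation of constants gives

$$\Phi\cdot W=h\,(\text{sums and time integrals of histories})+O(h^\infty),\tag{12}$$

and the histories on the right satisfy the same support conditions as $W$.

In (12), a function of four variables acts on $W$ by inserting functions of $q$ at the three times and multiplying $g$. For a function that is not a product, this is defined through its Fourier integral. The result depends only on the function near the ranges specified above. Choose $\Phi'\in C_c^\infty$ equal to $1/\Phi$ there. Then $W=\Phi\cdot(\Phi'\cdot W)$, and $\Phi'\cdot W$ is a superposition of histories with rapidly decreasing weight. So if all histories with these support conditions are $O(h^N)$, they are $O(h^{N+1})$. This proves the claim.

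For the general statement, fix a dense sequence of times containing the $t_j$. Insert partitions of unity of mesh $1/N$ at the first $N$ of them, and cut $g$ into pieces of width $1/N$. Suppose that for arbitrarily large $N$ some nonzero term escapes both the speed bound and the claim. A diagonal subsequence of such terms concentrates on a speed $v$ and a Lipschitz curve with $x(t_j)\in{\rm supp}\,A_j$. This curve has $\Phi=0$ for all close triples of times, so it satisfies (8) and is a ray. This proves the statement. It also holds in an unbounded cone, which can be truncated by a large cube.

There is a version for traces. *If $0\le t_j<1$, then ${\rm Tr}\,U(1)W=O(h^\infty)$ unless such a ray exists that is closed, with period 1.* Refine $W$ as above and let $M=U(1)W'$ be one of the terms. Then $U(-2)M^2$ is a history over two periods. If these histories were not all negligible for a fine enough mesh, a limit of rays would satisfy $x(t+1)=x(t)$ on $[0,1]$, and would be closed. Finally, $M$ has rank $O(h^{-d})$, so $|{\rm Tr}\,M|\le Ch^{-d}\|M^2\|^{1/2}$.

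**(d)** To pass from $U$ to (4), put $u=(k_n^2-k^2)/2k$, so that $k_n-k=u-u^2/2k+\cdots$. Expand $\psi(k_n-k)$ in powers of $1/k$. The coefficients are combinations of $u^a\psi^{(b)}(u)$, which are Fourier transforms of functions supported in ${\rm supp}\,\varphi$. Thus, with an error $O(k^{-\infty})$ in trace norm,

$$\psi(\sqrt{-\Delta}-k)=\int\varphi_k(T)\,e^{ikT/2}\,\big[U(1)g(H)\big]_{h=T/k}\,dT,\qquad\varphi_k\sim\varphi+\varphi_1/k+\cdots.\tag{13}$$

Here $g=1$ near $\{T^2/2:T\in{\rm supp}\,\varphi\}$. Inserting $g$ only affects eigenvalues with $|u|\ge{\rm const}\cdot k$, which are negligible after integration by parts in $T$.

A closed ray of period 1 has speed equal to its length. So (c) and (13) give $\rho_\varphi=O(k^{-\infty})$ when ${\rm supp}\,\varphi$ contains no length of a PO. For polygons this Poisson relation is known from [12].

**(e)** Consider now one bounce off the optical boundary, in the cone $E\times K$ with coordinates $(y,r,\theta)$. Let $\chi,\chi'$ be admissible cutoffs on $Y$ near the two directions. If their supports are small, no ray of $Y$ with length near $\pi$ joins them.

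Apply (c) and (13) on $Y$. The constant in (1) only changes $U$ by a phase and shifts $g$ by $O(h^2)$. We get $\chi\psi(\nu-k)\chi'=O(|k|^{-\infty})$ for $\varphi$ supported near $\pi$. By interpolation this holds from $D(\nu^{-n})$ to $D(\nu^n)$, for every $n$. By Fourier inversion and complex conjugation, $\mathcal G(s)=\chi e^{is\nu}\chi'$ is smooth near $s=\pm\pi$, with values in these operators. It is holomorphic for ${\rm Im}\,s>0$, with at most polynomial growth at the real axis, so it is smooth up to that axis near $\pm\pi$.

Separation of variables [11] and Schläfli's integral for the Bessel function give the exact propagator of the cone, as a kernel with values in operators on $L^2(Y)$:

$$U(t)=\frac{(rr')^{1-c/2}}{(2\pi iht)^{(d-c)/2}\,iht}\int\frac{ds}{2\pi}\,e^{is\nu}\exp\frac{i\,(|y-y'|^2+r^2+r'^2-2rr'\cos s)}{2ht}.\tag{14}$$

The contour runs from $-\pi+i\infty$ to $-\pi$, then to $\pi$, then to $\pi+i\infty$.

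Let $x'$ and $x$ be near two points of the ray, one before and one after the bounce, a time $\tau$ apart. Put $\ell^2=|y-y'|^2+(r+r')^2$. We take $g$ narrow and write $U(\tau)g(H)$ as an integral of $g(\eta)e^{i(t-\tau)\eta/h}U(t)/2\pi h$ over $\eta$ and over $t$ near $\tau$. The parts of the contour contribute as follows.

- The vertical parts away from $\pm\pi$ are negligible, by integration by parts in $s$.
- On the real part away from $\pm\pi$, the bracket in (14) is smaller than $\ell^2$ by a fixed amount. The phase is then non-stationary in $t$ for $\eta\in{\rm supp}\,g$, and $\|e^{is\nu}\|=1$. This part is negligible.
- Near $\pm\pi$ we may replace $\mathcal G$ by its Taylor polynomials. At $+\pi$ the two branches of the contour border the same valley, and they cancel.
- At $-\pi$ the contour crosses the saddle. With $\zeta=rr'/ht$, the $s$-integral equals $e^{i(|y-y'|^2+r^2+r'^2)/2ht}$ times $(2\pi\zeta)^{-1/2}e^{i\zeta-i\pi/4}(\mathcal G(-\pi)+O(1/\zeta))$, with a complete expansion.

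Stationary phase in $(t,\eta)$ now shows that, between small cutoffs and up to a negligible operator, $U(\tau)g(H)$ has the kernel

$$\frac{(rr')^{(1-c)/2}}{(2\pi ih\tau)^{(d-c+1)/2}}\;e^{i\ell^2/2h\tau}\,\Big[g\big(\ell^2/2\tau^2\big)\,S(\theta,\theta')+hS_{(1)}+\cdots\Big].\tag{15}$$

Each $S_{(n)}$ is a finite sum of smooth functions of $y,r,y',r'$ times derivatives of $\mathcal G$ at $-\pi$. In particular, every coefficient is locally in $D(\Delta^\infty)$ in both $x$ and $x'$.

**(f)** We need the behaviour of these coefficients near a face of codimension $e\ge1$. Use tangential and normal coordinates $(y,z)$ for that face, and let $\nu_1<\nu_2\le\cdots$ be the eigenvalues of $\nu$ on its link.

A compactly supported $F\in D(\Delta^\infty)$ is smooth in $y$, with values in $D(\Delta_z^\infty)$. Expand it in link eigenfunctions and Bessel functions $|z|^{1-e/2}J_{\nu_l}(\xi|z|)$. The coefficients are square summable against any power of $\xi$. For small $\varepsilon$ one has $|J_\nu(x)|\le Cx^{\nu_1+\varepsilon}$ uniformly for $\nu\ge\nu_2$. The same bound holds for $J_{\nu_1}(x)-(x/2)^{\nu_1}/\Gamma(\nu_1+1)$. The Cauchy–Schwarz inequality gives

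$$F=F_0(y)\Psi(z)+O(|z|^{\alpha+\varepsilon}),\qquad\alpha=\nu_1+1-e/2,\tag{16}$$

in mean square over the link. By (b), $\partial_y$ and $z\cdot\partial_z$ preserve the class of $F$, so (16) may be differentiated with these operators. Applying it in both variables of $S$ proves (3), in this mean square sense.

**(g)** We turn to $Z(h)={\rm Tr}\,U(1)g(H)$, where $g=1$ near $L^2/2$ and ${\rm supp}\,g$ admits no other length of a PO. The difficulty is that the trace includes points of the orbit at its bounces, where (15) is not available.

For a product $\Theta=\prod_j f_j(x(t_j))$ of admissible functions of a loop $x(t)$, $t\in\mathbb R/\mathbb Z$, define

$$\langle\Theta\rangle={\rm Tr}\,U(1)f_n(t_n)\cdots f_0(t_0)g(H),$$

and extend by linearity. Thus $Z=\langle1\rangle$. By (c) and a fine partition of unity, $\langle\Theta\rangle=O(h^\infty)$ if $\Theta$ vanishes near all closed rays of length $L$. Terms whose energy cutoff vanishes near $L^2/2$ are also $O(h^\infty)$. By (10) we may therefore narrow $g$, move it, or insert copies of it anywhere in the trace.

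Let $X(t)$ be one of the POs, repeated $n=L/L^\sharp$ times. Its shifts $X(\cdot+s)$ form a circle of length $1/n$. Divide this circle by an even number of close points $s_i$. Choose $t_i$ so that $X(t_i+s_i)$ is the midpoint of the first segment of the primitive orbit for odd $i$, and of the second segment for even $i$. Let $\chi_i$ be a function of the coordinate of $x(t_i)$ along that segment, rising sharply from 0 to 1 as $s$ crosses $s_i$. Define $\Theta_i$ as the product of the following factors:

- $\chi_i(1-\chi_{i+1})$;
- one small cutoff near the middle of each of the $m$ segments, two of them placed at the times $t_i$ and $t_{i+1}$;
- cutoffs on a fine grid of times, confining $x$ to a thin tube about $X(\cdot+s_i)$.

The tube is chosen first, thin enough to exclude the other POs. The small cutoffs and the width of $g$ are chosen next, and the spacing of the $s_i$ last. All cutoffs then equal 1 near the shifts on which $\chi_i(1-\chi_{i+1})$ is supported. Near the shift $s_i$ one has $\Theta_{i-1}+\Theta_i=(1-\chi_i)+\chi_i$. Hence $\sum_i\Theta_i$ equals 1 near the shifts of $X$ and 0 near the other POs. Up to $O(h^\infty)$, $Z$ is the sum of all the $\langle\Theta_i\rangle$ over all the POs.

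From the middle of one segment to the middle of the next, $P$ coincides along the tube with the tangent cone at the intervening bounce. By locality we may replace $P$ by that cone at each step of the grid. In the cone, the ray is determined by its end points, by (a). All rays joining the two small cutoffs with speed allowed by $g$ therefore stay where the tube cutoffs equal 1, and (c) removes these cutoffs.

So $\langle\Theta_i\rangle$ is the trace of a product of $m\ge2$ operators of the form (15). Their trace norms are polynomially bounded in $1/h$, so the negligible errors remain negligible.

**(h)** Insert this product in (13). We obtain an oscillatory integral over $T$ and over points $x_j=(y_j,z_j)$, one near each segment, where $z_j$ is normal to the face of the segment. The phase is a smooth function of $T$, the $y_j$ and $u_j=|z_j|^2$. At $u=0$ its critical points are the shifts of $X$, with $T=L$. The computation below shows that they are non-degenerate transversally to the shift. We apply stationary phase in the transverse variables, with the shift and the $u_j$ as parameters [13].

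Suppose $e_j\ge1$, and let $l,l'$ be the distances from $x_j$ to the ends of its segment. The resulting phase is

$$kL+k\sum_j\frac{L_ju_j}{2ll'}+O(k|u|^2),$$

which increases strictly with each $u_j$. By (16), after integration over the links, the amplitude is $\prod_j u_j^{\alpha_j+e_j/2-1}$ times the sum of a smooth term and a remainder $O(|u|^{\varepsilon/2})$. This estimate is stable under $u_j\partial_{u_j}$.

To bound the remainder, split the integral into dyadic pieces $u_j\sim2^{n_j}/k$, with $n_j=0$ standing for $u_j\lesssim 1/k$. Integrating by parts in the largest variable gains any power of $2^{-\max n_j}$. The remainder is thus smaller than the leading order by $k^{-\varepsilon/2}$. The same bound disposes of the higher terms of (15), and we rename $\varepsilon/2$ as $\varepsilon$.

The smooth term is given by the usual end point asymptotics. By (3), it differs from a Gaussian integral over all of $\mathbb R^{e_j}$ by the factor

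$$\frac{\displaystyle\int\Psi_j\Big(\frac z{l\sin\beta_j}\Big)\Psi_j\Big(\frac z{l'\sin\beta_{j+1}}\Big)\,e^{ikL_j|z|^2/2ll'}\,dz}{\displaystyle\int_{\mathbb R^{e_j}}e^{ikL_j|z|^2/2ll'}\,dz}=\Lambda_j ,$$

where the upper integral is over the normal cone. We may therefore let each $x_j$ range over $\mathbb R^d$, replace $S_j$ by $\hat S_j$, and multiply by $\prod_j\Lambda_j$.

Let $U_0(x,t)=(2\pi iht)^{-d/2}e^{i|x|^2/2ht}$. To leading order, the kernel (15) with $S$ replaced by $\hat S$ equals

$$\int dt\int_\Sigma db\;\,U_0(x-b,\tau-t)\;(2\pi ih)^{c-1}w^{2-c}\hat S\;U_0(b-x',t),\qquad w=\frac{r+r'}\tau.\tag{17}$$

Indeed the $b$-integral is Gaussian, and the $t$-integral has its saddle at $t=r'/w$, with second derivative $w^2\tau/t(\tau-t)$. On the orbit, $w_j=L\sin\beta_j$.

After this substitution the $x_j$-integrals are Gaussian. They leave $\prod_jU_0(b_{j+1}-b_j,\tau_j)$, to be integrated over the $b_j$, the durations $\tau_j$ with $\sum\tau_j=1$, and the shift. With $\lambda=2\pi ih/L$, the factors are the following.

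- The bounces give $\prod_jL\lambda^{c_j-1}(\sin\beta_j)^{2-c_j}\hat S_j$.
- The saddle in the durations is $\tau_j=L_j/L$, where the prefactors of the $U_0$ give $\prod_j(\lambda L_j)^{-d/2}$.
- The Hessian in the durations is positive, with determinant $L^{3m-2}/\prod_j L_j$. It gives $(\lambda L)^{(m-1)/2}L^{1-3m/2}\prod_jL_j^{1/2}$.
- The remaining phase is $(\sum_j|b_{j+1}-b_j|)^2/2h$, with Hessian $LQ/h$. It gives $\lambda^{\sum(d-c_j)/2}(\det Q)^{-1/2}e^{iL^2/2h}$.
- The shift integrals of the $\Theta_i$ add up to $1/n$.
- The $T$-integral has phase $k(T+L^2/T)/2$. It gives $(\lambda L)^{1/2}\varphi(L)e^{ikL}$, with $\lambda=2\pi i/k$.

Each Hessian met here is non-degenerate, which justifies the stationary phase step. The product of these factors with $\prod_j\Lambda_j$ is $\varphi(L)\mathcal Be^{ikL}$. If all segments are interior there are no variables $u_j$, and stationary phase gives a complete expansion. This ends the proof of (5)–(7).

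As an illustration, take the tetrahedron with vertices $(\pm a,0,0)$ and $(0,\pm a,\delta)$, where $\sigma=\delta/a<1$. It is the region $\sigma|y|<z<\delta-\sigma|x|$. Its two horizontal edges have dihedral angle $\gamma=2\arctan(1/\sigma)\in(\pi/2,\pi)$. We claim that the vertical orbit joining their midpoints is the only PO of length at most $2\delta$.

A closed ray must touch all four closed facets. Otherwise (8) would hold at all times with $p$ the opposite vertex, and a periodic function cannot be strictly convex. Let $\mathbf u_\pm$ be points of the ray on the facets $z=\pm\sigma y$, and $\mathbf v_\pm$ points on the facets $z=\delta\mp\sigma x$. There are two possible cyclic orders.

- If the $\mathbf u$'s are adjacent, their heights add up to at most $\sigma|\mathbf u_+-\mathbf u_-|$. The heights of the $\mathbf v$'s add up to at least $2\delta-\sigma|\mathbf v_+-\mathbf v_-|$. So the length is at least $2\delta+(1-\sigma)(|\mathbf u_+-\mathbf u_-|+|\mathbf v_+-\mathbf v_-|)$, and it equals $2\delta$ only for the vertical orbit.
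- If the $\mathbf u$'s and $\mathbf v$'s alternate, project each $\mathbf v_i-\mathbf u_j$ ($i,j=\pm1$) on the direction $(i\sigma,-j\sigma,1)$. Adding the four projections shows that the length is at least $4\delta/\sqrt{1+2\sigma^2}>2\delta$.

For the vertical orbit, $\theta=\theta'=\gamma/2$. This is off the optical boundary, since $\pi$ is not a multiple of $\gamma$. One has $Q=(2/\delta)\,{\rm Id}$ in two dimensions, and $S=-1/(\gamma\sin(\pi^2/\gamma))$ by (2). Hence

$$\tilde\rho(k)\leftarrow-\frac{2\sin(2k\delta)}{k\,\gamma^2\sin^2(\pi^2/\gamma)} .\tag{18}$$

The coefficient never vanishes. The first peak at positive length in the Fourier transform of this spectrum is thus purely diffractive, and it gives the distance between two opposite edges.

Some special cases of (6) are worth recording. For $d=2$, eliminating a specular bounce from $Q$ merges the two adjacent lengths and leaves a sign $-1$. With (2), one then recovers the formula of [3], including its phase $-3\pi/4$ per diffraction. The orbit along a side of length $a$, absent at that order, contributes $\hat S_1\hat S_2\sin(2ka)/k^3a^2$, where $\hat S=\pi^2\gamma^{-3}\sin(\pi^2/\gamma)/(1-\cos(\pi^2/\gamma))^2$.

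For $d=3$, each edge diffraction costs $k^{-1/2}$ and each vertex diffraction $k^{-1}$. The orbit running back and forth along an edge of length $a$ and angle $\gamma$, when regular, has

$$\mathcal B(k)=-\frac{2\,\Gamma(1+\pi/\gamma)^2\,\hat S_1\hat S_2}{a\,k^2}\left(\frac{2i}{ka}\right)^{2\pi/\gamma}.\tag{19}$$

Provided the two vertex coefficients are not zero, the dihedral angle can be read from the exponent. These coefficients are given by (1) and (3) in terms of the spectrum and eigenfunctions of the link. We have no elementary expression for them.

In summary, every regular orbit of a polyhedron contributes to the level density through one product formula, with a factor for each bounce and for each segment. This extends diffractive PO theory from isolated conical points to faces of every dimension, and to orbits lying in the boundary. We have not evaluated continuous families or orbits on an optical boundary. In the plane, such orbits are the subject of [4–7].
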